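\documentclass[12pt]{article}

\usepackage{amsmath,amsthm,amssymb,amsfonts}
\usepackage{enumerate,a4wide}
\usepackage{hyperref}

\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}
\def\eps{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{A short proof of the junction condition\\ obtained by specified homogenization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Galise, Imbert and Monneau proved that a coercive, time-periodic
Hamilton-Jacobi equation on the line, which is asymptotically periodic
in space at both ends, homogenizes to two effective equations joined by
a flux-limited condition at the origin. We give a short proof of their
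theorem in its full generality. We blow up the oscillating solutions
where a test function touches their limit, and take the supremum or the
infimum of the integer translates of the result. This yields a periodic
sub- or super-solution which already has the growth needed to read off
the effective equation, both at the junction and away from it. No cell
problem has to be solved, whether periodic, truncated or global.
\end{abstract}

\noindent\textbf{Keywords:} Hamilton-Jacobi equation, homogenization,
flux limiter, blow-up.

\section{Introduction}

\subsection{Setting of the problem}

Given a Lipschitz continuous function $u_0$, we are interested in the
behaviour as $\eps\to0$ of the viscosity solution of
\begin{align}
u^\eps_t+H\left(\frac t\eps,\frac x\eps,u^\eps_x\right)&=0
&&\text{in }(0,T)\times\R, \label{eq:eps}\\
u^\eps(0,\cdot)&=u_0 &&\text{in }\R. \label{eq:ic}
\end{align}
The hypotheses are taken from \cite{gim}, and we keep their labels.
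\begin{itemize}
\item[\textbf{(A0)}] The function $H\colon\R^3\to\R$ is continuous.
\item[\textbf{(A1)}] It is $1$-periodic in $t$.
\item[\textbf{(A2)}] For some modulus of continuity $\omega$ and all $t,s,x,p$,
\[H(t,x,p)-H(s,x,p)\le\omega\big(|t-s|(1+\max(H(s,x,p),0))\big).\]
\item[\textbf{(A3)}] $\inf_{t,x}H(t,x,p)\to+\infty$ as $|p|\to+\infty$.
\item[\textbf{(A5)}] There are Hamiltonians $H_L$ and $H_R$,
$\Z^2$-periodic in $(t,x)$, such that $H-H_L\to0$ as $x\to-\infty$ and
$H-H_R\to0$ as $x\to+\infty$, uniformly in $(t,p)$.
\end{itemize}
In addition, each $H_\alpha$, $\alpha=L,R$, satisfies one of the next two
conditions.
\begin{itemize}
\item[\textbf{(B-i)}] $H_\alpha$ is independent of $t$ and quasi-convex
in $p$ (its sub-level sets are intervals).
\item[\textbf{(B-ii)}] $H_\alpha$ is convex in $p$.
\end{itemize}
These assumptions are in force throughout. Two further requirements of
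\cite{gim} will not be needed: the quasi-convexity of $H$ itself for
large $|x|$, labelled \textbf{(A4)} there, and the existence in
\textbf{(B-i)} of a minimum point of $H_\alpha(x,\cdot)$ common to all $x$.

We may take $\omega$ continuous and non-decreasing. Then $H_L$ and $H_R$
inherit \textbf{(A0)}--\textbf{(A3)}. The three Hamiltonians are bounded
from below, and bounded when $p$ is. Let $C$ bound $|H|$ for
$|p|\le\mathrm{Lip}(u_0)$. The functions $u_0\mp Ct$ are a sub- and a
super-solution of \eqref{eq:eps}-\eqref{eq:ic}, and the solution, given
by Perron's method, lies between them:
\begin{equation}\label{eq:barrier}
|u^\eps(t,x)-u_0(x)|\le Ct.
\end{equation}
We use no other estimate on $u^\eps$.

\subsection{Main results}

\subsubsection*{Homogenized Hamiltonians and effective flux limiter}

From now on $G$ stands for any of $H$, $H_L$, $H_R$.

\begin{definition}[Sub- and super-correctors]
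A \emph{sub-corrector of $G$ at level $\lambda$} is an upper
semi-continuous function $w\colon\R^2\to[-\infty,+\infty)$,
$w\not\equiv-\infty$, which is $1$-periodic in $t$ and is a viscosity
sub-solution of
\begin{equation}\label{eq:cell}
w_t+G(t,x,w_x)=\lambda\quad\text{in }\R^2.
\end{equation}
\emph{Super-correctors} are defined symmetrically. We say that $w$
\emph{has slope $p$} if $w-px$ is $1$-periodic in $x$.
\end{definition}

Infinite values are allowed only for convenience: sub-correctors turn
out to be locally bounded (Lemma~\ref{lem:osc}). We set
\begin{align*}
\bar H_\alpha(p)&=\inf\{\lambda:\ H_\alpha\text{ has a sub-corrector of slope $p$ at level }\lambda\},\\
\bar A&=\inf\{\lambda:\ H\text{ has a sub-corrector at level }\lambda\}.
\end{align*}

\begin{proposition}[Homogenized Hamiltonians]\label{prop:Hbar}
The function $\bar H_\alpha$ is finite, continuous, coercive and
quasi-convex. If $H_\alpha$ has a super-corrector of slope $p$ at level
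$\mu$, then $\mu\le\bar H_\alpha(p)$.
\end{proposition}

\begin{proposition}[Effective flux limiter]\label{prop:Abar}
We have $\max_{\alpha=L,R}(\min\bar H_\alpha)\le\bar A<+\infty$.
\end{proposition}

\begin{remark}\label{rem:same}
These are the effective quantities of \cite{gim}. The definition of
$\bar A$ is the one given there. As for $\bar H_\alpha(p)$, it is
defined there as the number $\lambda$ for which
$v_t+H_\alpha(t,x,p+v_x)=\lambda$ has a bounded $\Z^2$-periodic
solution. For any such pair $(\lambda,v)$, the semi-continuous envelopes
of $px+v$ are a sub- and a super-corrector of slope $p$. So
$\lambda=\bar H_\alpha(p)$ by Proposition~\ref{prop:Hbar}.
\end{remark}

Fix a minimum point $\bar p^0_\alpha$ of $\bar H_\alpha$. The functions
\[\bar H^-_\alpha(p)=\bar H_\alpha(\min(p,\bar p^0_\alpha)),\qquad
\bar H^+_\alpha(p)=\bar H_\alpha(\max(p,\bar p^0_\alpha))\]
are respectively non-increasing and non-decreasing, and both lie below
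$\bar H_\alpha$. The effective junction function is
\[F_{\bar A}(p_L,p_R)=\max\big(\bar A,\bar H_L^+(p_L),\bar H_R^-(p_R)\big).\]

\subsubsection*{The convergence result}

The limit problem reads
\begin{equation}\label{eq:limit}
\left\{\begin{array}{ll}
u_t+\bar H_L(u_x)=0 & \text{in }(0,T)\times(-\infty,0),\\
u_t+\bar H_R(u_x)=0 & \text{in }(0,T)\times(0,+\infty),\\
u_t+F_{\bar A}(u_x(t,0^-),u_x(t,0^+))=0 & \text{on }(0,T)\times\{0\}.
\end{array}\right.
\end{equation}
Following \cite{im}, a \emph{test function} is a continuous function
whose restrictions to $\{x\le0\}$ and $\{x\ge0\}$ are $C^1$. An upper
semi-continuous function is a \emph{flux-limited sub-solution} if every
test function touching it from above satisfies, at the contact point,
the relevant line of \eqref{eq:limit} with $\le$ in place of $=$.
Flux-limited super-solutions are defined symmetrically.

Our purpose is to reprove the main theorem of \cite{gim} (Theorem~1.7 in
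the arXiv version).

\begin{theorem}[Galise, Imbert and Monneau]\label{thm:conv}
As $\eps\to0$, the solution $u^\eps$ of \eqref{eq:eps}-\eqref{eq:ic}
tends locally uniformly in $[0,T)\times\R$ to the unique flux-limited
solution of \eqref{eq:limit} with initial datum $u_0$.
\end{theorem}

The proof rests on the following alternative, which involves no
convexity.

\begin{theorem}[Alternative at a contact point]\label{thm:alt}
Let $(u^\eps)$ be sub-solutions of the equation in \eqref{eq:eps} on an
open set $\Omega\subset\R^2$, and let a test function $\varphi$ touch
$\limsup^*u^\eps$ from above at $X_0=(t_0,x_0)\in\Omega$. Set
\begin{equation}\label{eq:data}
\begin{gathered}
\lambda=-\varphi_t(X_0),\qquad p_L=\varphi_x(t_0,x_0^-),\qquad p_R=\varphi_x(t_0,x_0^+),\\
V(x)=p_Lx1_{\{x<0\}}+p_Rx1_{\{x>0\}}.
\end{gathered}
\end{equation}
Then at least one of the following holds:
\begin{itemize}
\item[\upshape(L)] $x_0\le0$ and $\bar H_L(p_L)\le\lambda$;
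\item[\upshape(R)] $x_0\ge0$ and $\bar H_R(p_R)\le\lambda$;
\item[\upshape(J)] $x_0=0$ and $H$ has a sub-corrector $w\le V$ at level $\lambda$.
\end{itemize}
If the $u^\eps$ are super-solutions and $\varphi$ touches
$\liminf_*u^\eps$ from below, the same is true with
$\bar H_\alpha(p_\alpha)\ge\lambda$ in {\upshape(L)} and {\upshape(R)},
and with a super-corrector $z\ge V$ at level $\lambda$ in {\upshape(J)}.
\end{theorem}

\subsection{Related results}

Periodic homogenization of Hamilton-Jacobi equations goes back to Lions,
Papanicolaou and Varadhan \cite{lpv}. The usual proof, due to Evans
\cite{evans}, first builds a corrector and then adds it to a test
function. At a junction, the hard part of this programme is to find a
corrector with the right slopes at infinity. In \cite{gim} this is done
by adapting an idea of Achdou and Tchou \cite{at}. One solves ergodic
problems on $[-\rho,\rho]$ with state constraints, estimates their
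slopes through a comparison principle for a mixed boundary value
problem, lets $\rho\to+\infty$, and identifies the limiting constant
with $\bar A$. Convergence then follows from the reduction of test
functions and the weak continuity property established in \cite{im}.
None of these steps is needed below. The corrector is extracted from
$u^\eps$ itself, and its growth is inherited from the test function.

Among later works, Achdou and Le~Bris \cite{alb} treat point defects in
any dimension for stationary control problems, again through truncated
cell problems. Forcadel, Fayad and Ibrahim \cite{ffi} use a metric
problem for random, convex, time-independent Hamiltonians. Cardaliaguet
\cite{card} shows, for uniformly concave Hamiltonians, that a
scale-invariant contractive semi-group on the junction is flux-limited;
the scale-invariant semi-group is a datum of his theorem.

Several of our ingredients are borrowed. Describing an effective
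Hamiltonian by sub-solutions is classical in weak KAM theory
\cite{cipp}. Reading an effective equation from the functions that touch
the limit is in the spirit of Caffarelli \cite{caf}. Blow-ups at a
junction appear in the uniqueness proofs of Lions and Souganidis
\cite{ls} and of Forcadel, Imbert and Monneau \cite{fim}. The idea of
Lemma~\ref{lem:osc} and the large-scale rescaling of sub-correctors come
from \cite{gim}, where suprema over integer time translates also occur,
in the study of traffic lights. The adjustment of slopes that opens
Steps~1 and~2 in Section~\ref{sec:conv} is that of
\cite[Proposition~2.5]{im}. Our contribution is Theorem~\ref{thm:alt}
and the deduction of Theorem~\ref{thm:conv} from it. The other results
of \cite{gim}, on the existence of exact correctors and on traffic
lights, are neither used nor reproved.

\subsection{Organization of the article}

Section~\ref{sec:conv} derives Proposition~\ref{prop:Abar} and
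Theorem~\ref{thm:conv} from Proposition~\ref{prop:Hbar} and
Theorem~\ref{thm:alt}. These two are proved in Sections~\ref{sec:Hbar}
and~\ref{sec:alt} respectively. Three routine lemmas are stated at the
start of Section~\ref{sec:conv} and proved, independently of everything
else, in the Appendix. Beyond the basic theory of viscosity solutions,
the only result we quote is the comparison principle for the limit
problem (Theorem~\ref{thm:im}).

\paragraph{Notation.}
Points of $\R^2$ are written $X=(t,x)$. The upper semi-continuous
envelope of $u$ is $u^*$, and
$\limsup^*u^\eps(X)=\limsup_{Y\to X,\,\eps\to0}u^\eps(Y)$. The lower
relaxed limit $\liminf_*$ is defined likewise. Sub-solutions are upper
semi-continuous, may take the value $-\infty$, and are tested only where
they are finite; symmetric conventions hold for super-solutions.

By \emph{stability} we mean two standard facts about families of
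sub-solutions that are locally uniformly bounded from above
\cite[Lemmas~4.2 and~6.1, Remark~6.3]{cil}. The envelope $(\sup_iu_i)^*$
is a sub-solution. If the Hamiltonians converge locally uniformly, the
upper relaxed limit is a sub-solution of the limit equation. The value
$-\infty$ is harmless here, as one sees by truncating from below with
the sub-solutions $-Ct-M$, $M\to+\infty$.

\section{Proof of convergence}\label{sec:conv}

\subsection{Standard tools}

\begin{lemma}[Monotonicity along lines]\label{lem:line}
Let $b,c\in\R$ and let $u$ be a sub-solution of $u_t+bu_x=c$ in a convex
open set. Then $u(X+h(1,b))\le u(X)+ch$ whenever $h\ge0$ and both points
lie in that set.
\end{lemma}

\begin{lemma}[Oscillation]\label{lem:osc}
Let $w$ be a sub-corrector of $G$ at level $\lambda$. Then
$m(x)=\max_tw(t,x)$ is finite and $K$-Lipschitz continuous, and
$m-K\le w\le m$. The constant $K$ depends only on $G$ and on an upper
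bound for $\lambda$.
\end{lemma}

\begin{lemma}[Comparison of levels]\label{lem:comp}
Let $w$ be a sub-corrector of $G$ at level $\lambda$ and $z$ a
super-corrector of $G$ at level $\mu$. Then $\mu\le\lambda$ in each of
the following cases:
\begin{enumerate}[\upshape i)]
\item $w-z\to-\infty$ as $|x|\to+\infty$, uniformly in $t$;
\item $G=H_\alpha$, and $w$ and $z$ have the same slope.
\end{enumerate}
\end{lemma}

The next statement is \cite[Theorem~1.5]{im} for two branches. It only
requires $\bar H_L$ and $\bar H_R$ to be continuous, coercive and
quasi-convex, and $u_0$ to be uniformly continuous.

\begin{theorem}[Imbert and Monneau]\label{thm:im}
Let $u$ and $v$, semi-continuous on $[0,T)\times\R$, be a flux-limited
sub- and super-solution of \eqref{eq:limit}. Suppose that
$u(0,\cdot)\le u_0\le v(0,\cdot)$, and that $u\le C(1+|x|)$ and
$v\ge-C(1+|x|)$ for some $C$. Then $u\le v$.
\end{theorem}

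\subsection{Slopes at infinity}

For a sub-corrector $w$ and a super-corrector $z$ of $H$, put
\begin{align*}
\tau_R&=\limsup_{x\to+\infty,\ t\in\R}\frac{w(t,x)}x, &
\tau_L&=\liminf_{x\to-\infty,\ t\in\R}\frac{w(t,x)}x,\\
\sigma_R&=\liminf_{x\to+\infty,\ t\in\R}\frac{z(t,x)}x, &
\sigma_L&=\limsup_{x\to-\infty,\ t\in\R}\frac{z(t,x)}x.
\end{align*}
By Lemma~\ref{lem:osc}, $\tau_L$ and $\tau_R$ are finite.

\begin{lemma}[Slopes at infinity]\label{lem:slopes}
If $w$ is at level $\lambda$, then $\bar H_\alpha(\tau_\alpha)\le\lambda$.
If $z$ is at level $\mu$ and $\sigma_\alpha$ is finite, then
$\bar H_\alpha(\sigma_\alpha)\ge\mu$.
\end{lemma}

\begin{proof}
The functions $\eps w(t/\eps,x/\eps)-\lambda t$ are sub-solutions of
\eqref{eq:eps} in $\R^2$. Since $w$ is periodic in time, their upper
relaxed limit is $\tau_Rx-\lambda t$ for $x>0$ and $\tau_Lx-\lambda t$
for $x<0$. Apply Theorem~\ref{thm:alt} at a point with $x_0\ne0$, with
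this affine function as test function. The argument for $z$ is the same,
with the lower relaxed limit.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:Abar}]
The zero function is a sub-corrector at level
$\sup H(\cdot,\cdot,0)<+\infty$. By Lemma~\ref{lem:slopes}, the level of
any sub-corrector of $H$ is at least $\min\bar H_\alpha$ for
$\alpha=L,R$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:conv}}

\begin{proof}
Let $\overline u=\limsup^*u^\eps$ and $\underline u=\liminf_*u^\eps$.
By \eqref{eq:barrier}, both functions grow at most linearly and equal
$u_0$ at $t=0$. We show that they are a flux-limited sub- and
super-solution of \eqref{eq:limit}. Theorem~\ref{thm:im} then gives
$\overline u\le\underline u$. Hence $u^\eps$ converges locally uniformly
to a flux-limited solution, which is unique by the same theorem.

At a contact point with $x_0\ne0$, the required inequality is exactly
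the conclusion of Theorem~\ref{thm:alt}. So let $\varphi$ be a test
function with contact point $(t_0,0)$. We use the notation
\eqref{eq:data} and write $f=F_{\bar A}(p_L,p_R)$.

\medskip\noindent\textsc{Step 1: if $\varphi$ touches $\overline u$ from
above, then $f\le\lambda$.}
Suppose that $\bar H_R(p_R)<f$. Adding a positive multiple of
$\max(x,0)$ to $\varphi$, we increase $p_R$ until $\bar H_R(p_R)\ge f$.
This does not change $f$, because the term $\bar H_R^-(p_R)$ was smaller
than $f$ and does not increase. Doing the same on the left, we may
assume that $\bar H_\alpha(p_\alpha)\ge f$ for $\alpha=L,R$. Then each
of (L) and (R) gives $f\le\lambda$.

In case (J) there is a sub-corrector $w\le V$ at level $\lambda$, so
$\bar A\le\lambda$. Moreover $\tau_R\le p_R$ and $\tau_L\ge p_L$, and
Lemma~\ref{lem:slopes} yields
\[\bar H_R^-(p_R)\le\bar H_R^-(\tau_R)\le\lambda,\qquad
\bar H_L^+(p_L)\le\bar H_L^+(\tau_L)\le\lambda.\]
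Thus $f\le\lambda$ again.

\medskip\noindent\textsc{Step 2: if $\varphi$ touches $\underline u$
from below, then $f\ge\lambda$.}
Subtracting non-negative multiples of $\max(\pm x,0)$ from $\varphi$, we
replace $p_R$ by $\min(p_R,\bar p^0_R)$ and $p_L$ by
$\max(p_L,\bar p_L^0)$. This does not change $f$, and now
\[f=\max\big(\bar A,\bar H_L(p_L),\bar H_R(p_R)\big).\]
So each of (L) and (R) gives $f\ge\lambda$.

In case (J) there is a super-corrector $z\ge V$ at level $\lambda$, so
$\sigma_R\ge p_R$ and $\sigma_L\le p_L$. Suppose that $f<\lambda$. Then
$\bar A<\lambda$, and $H$ has a sub-corrector $w$ at some level
$\lambda'<\lambda$. If $\sigma_R\le\tau_R$, then
$\sigma_R\in[p_R,\tau_R]$, and Lemma~\ref{lem:slopes} and
quasi-convexity give
\[\lambda\le\bar H_R(\sigma_R)\le
\max\big(\bar H_R(p_R),\bar H_R(\tau_R)\big)\le\max(f,\lambda')<\lambda,\]
which is absurd. Hence $\tau_R<\sigma_R$, and in the same way
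$\sigma_L<\tau_L$. It follows that $w-z\to-\infty$ as $|x|\to+\infty$,
uniformly in $t$. Lemma~\ref{lem:comp}~i) gives $\lambda\le\lambda'$, a
contradiction.
\end{proof}

\section{Homogenized Hamiltonians}\label{sec:Hbar}

\begin{proof}[Proof of Proposition~\ref{prop:Hbar}]
Write $G=H_\alpha$. The last assertion is Lemma~\ref{lem:comp}~ii). The
function $px$ is a sub-corrector at level $\max_XG(X,p)$, and any
sub-corrector $w$ of slope $p$ can be tested at a maximum point of
$w-px$. Therefore
\[\min_XG(X,p)\le\bar H_\alpha(p)\le\max_XG(X,p),\]
and $\bar H_\alpha$ is locally bounded and coercive.

It remains to prove quasi-convexity and continuity. For $i=0,1$, let
$w_i$ be a sub-corrector of slope $p_i$ at level $\lambda_i$. Let
$\theta\in(0,1)$, $p_\theta=(1-\theta)p_0+\theta p_1$ and
$\lambda_\theta=(1-\theta)\lambda_0+\theta\lambda_1$.

\medskip\noindent\textsc{Case (B-i).}
The Lipschitz function $m_i=\max_tw_i$ is a sub-solution of
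$G(x,m_i')=\lambda_i$, since a function of $x$ touching $m_i$ from above
also touches $w_i$. By quasi-convexity, $m=(1-\theta)m_0+\theta m_1$
satisfies $G(x,m')\le\lambda:=\max(\lambda_0,\lambda_1)$ on a set of
full measure. Let $\psi\in C^1$ touch $m$ from above at $x_0$. Comparing
difference quotients on both sides of $x_0$, we see that $\psi'(x_0)$
lies between the lower and upper limits of $m'(x)$ as $x\to x_0$ in that
set. Both limits belong to the interval $\{G(x_0,\cdot)\le\lambda\}$,
hence so does $\psi'(x_0)$. Thus $m$ is a sub-corrector of slope
$p_\theta$ at level $\lambda$, and $\bar H_\alpha$ is quasi-convex.

Next, let $K$ be given by Lemma~\ref{lem:osc} for $w_0$, and let
$\omega_K$ be a modulus of continuity of $G$ on $\{|p|\le K+1\}$. For
$|p-p_0|\le1$, the function $m_0+(p-p_0)x$ is a sub-corrector of slope
$p$ at level $\lambda_0+\omega_K(|p-p_0|)$. Letting
$\lambda_0\downarrow\bar H_\alpha(p_0)$, we get
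$\bar H_\alpha(p)\le\bar H_\alpha(p_0)+\omega_K(|p-p_0|)$ with $K$
locally uniform in $p_0$. Exchanging $p$ and $p_0$ proves continuity.

\medskip\noindent\textsc{Case (B-ii).}
We show that $w=(1-\theta)w_0+\theta w_1$, which has slope $p_\theta$,
is a sub-corrector at level $\lambda_\theta$. Then $\bar H_\alpha$ is
convex and finite, hence continuous.

Let $\varphi\in C^1$ touch $w$ from above at $X_0$, and let
$q=\varphi_x(X_0)$. Take a subgradient $b_0$ of $G(X_0,\cdot)$ at $q$,
and for $\eta\in(0,1)$ set $b=(1-\eta)b_0$. For every $p$,
\[G(X_0,p)-bp\ge(1-\eta)G(X_0,q)-bq+\eta G(X_0,p).\]
So the left-hand side is coercive in $p$ and strictly larger than
\[-c:=(1-\eta)G(X_0,q)-bq+\eta(\inf G-1).\]
Choose $M$ such that its values at $p=\pm M$ exceed its value at $p=0$.
This remains true for $X$ near $X_0$, so the convex function
$p\mapsto G(X,p)-bp$ attains its minimum in $[-M,M]$. By continuity,
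$G(X,p)\ge bp-c$ for all $p$ and all $X$ in a ball around $X_0$.

In that ball, $w_i$ is therefore a sub-solution of
$u_t+bu_x=\lambda_i+c$. Applying Lemma~\ref{lem:line} to $w_0$ and
$w_1$, we get for small $h>0$
\[\varphi(X_0)-\varphi(X_0-h(1,b))\le w(X_0)-w(X_0-h(1,b))\le(\lambda_\theta+c)h.\]
Hence $\varphi_t(X_0)+bq-c\le\lambda_\theta$. As $\eta\to0$ this becomes
$\varphi_t(X_0)+G(X_0,q)\le\lambda_\theta$.
\end{proof}

\section{Blow-up at a contact point}\label{sec:alt}

\begin{proof}[Proof of Theorem~\ref{thm:alt}]
We begin with sub-solutions. Adding $|X-X_0|^2$ to $\varphi$ makes the
contact strict on a closed ball $B\subset\Omega$ centered at $X_0$. As
usual, there are then $\eps_n\to0$ and $X_n=(t_n,x_n)\to X_0$ such that
$u^{\eps_n}-\varphi$ attains a finite maximum over $B$ at $X_n$.

\medskip\noindent\textsc{Step 1: three regimes.}
Along a subsequence, $x_n/\eps_n$ tends to $-\infty$, tends to
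$+\infty$, or stays bounded. We choose a Hamiltonian $G$, a group
$\Lambda$ and a function $\ell$ accordingly:
\[
\begin{array}{l|c|c|c|l}
 & \text{which forces} & G & \Lambda & \ell(t,x)\\ \hline
x_n/\eps_n\to-\infty & x_0\le0 & H_L & \Z^2 & -\lambda t+p_Lx\\
x_n/\eps_n\to+\infty & x_0\ge0 & H_R & \Z^2 & -\lambda t+p_Rx\\
x_n/\eps_n\text{ bounded} & x_0=0 & H & \Z\times\{0\} & -\lambda t+V(x)
\end{array}
\]
In each regime, $G$ is $\Lambda$-periodic and
$\ell(Y+k)=\ell(Y)+\ell(k)$ for $k\in\Lambda$. We can also write
$X_n=\eps_n(Z_n+Y_n)$ with $Z_n\in\Lambda$ and $Y_n$ bounded. Extracting
once more, $Y_n\to Y_*$. Then, locally uniformly,
\[H(Z_n+Y,p)\to G(Y,p),\qquad
\ell_n(Y):=\frac{\varphi(\eps_nZ_n+\eps_nY)-\varphi(\eps_nZ_n)}{\eps_n}\to\ell(Y).\]
The first limit follows from \textbf{(A1)} and \textbf{(A5)}. For the
second, note that $\eps_nZ_n\to X_0$ and that, for large $n$, the
segment from $\eps_nZ_n$ to $\eps_nZ_n+\eps_nY$ lies in a closed
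half-plane where $\varphi$ is $C^1$. This is the left one in the first
regime, the right one in the second, and the one containing $Y$ in the
third.

\medskip\noindent\textsc{Step 2: blow-up.}
Set
\[U_n(Y)=\ell_n(Y)+\frac{(u^{\eps_n}-\varphi)(\eps_nZ_n+\eps_nY)-(u^{\eps_n}-\varphi)(X_n)}{\eps_n}.\]
Up to an additive constant, this is
$\eps_n^{-1}u^{\eps_n}(\eps_nZ_n+\eps_nY)$. So on any given ball, for
large $n$, it is a sub-solution of $U_t+H(Z_n+Y,U_x)=0$, and
$U_n\le\ell_n$ with equality at $Y_n$. By stability, $U=\limsup^*U_n$ is
a sub-solution of
\begin{equation}\label{eq:entire}
U_t+G(Y,U_x)=0\quad\text{in }\R^2,
\end{equation}
and $U\le\ell$ with equality at $Y_*$.

\medskip\noindent\textsc{Step 3: periodization.}
For $k\in\Lambda$, the function $U(\cdot+k)-\ell(k)$ is again a
sub-solution of \eqref{eq:entire} lying below $\ell$. By stability, so is
\[\hat U=\Big(\sup_{k\in\Lambda}\big[U(\cdot+k)-\ell(k)\big]\Big)^*
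=\ell+\Big(\sup_{k\in\Lambda}(U-\ell)(\cdot+k)\Big)^*.\]
The difference $\hat U-\ell$ is $\Lambda$-periodic, non-positive, and
zero at $Y_*$. Hence $w=\hat U+\lambda t$ is a sub-corrector of $G$ at
level $\lambda$. In the first two regimes it has slope $p_L$ or $p_R$,
which gives (L) or (R) by the definition of $\bar H_\alpha$. In the third
regime $w\le V$, which is (J).

\medskip
For super-solutions, exchange maxima with minima and suprema with
infima. The three steps produce a super-corrector $z$ of $G$ at level
$\lambda$. In the first two regimes it has slope $p_\alpha$, so
$\bar H_\alpha(p_\alpha)\ge\lambda$ by Proposition~\ref{prop:Hbar}. In
the third, $z\ge V$.
\end{proof}

\appendix

\section{Proofs of the standard lemmas}

\begin{proof}[Proof of Lemma~\ref{lem:line}]
Subtracting $ct$ and changing variables affinely, we may assume that
$b=c=0$ and $X=(0,0)$. Suppose that $u(h,0)>u(0,0)$. Choose $h'>h$ and
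$r>0$ such that $[0,h']\times[-r,r]$ lies in the domain, and then
$\theta>0$ such that $u(h,0)-\theta/(h'-h)>u(0,0)$. For small $\eta>0$,
upper semi-continuity shows that the maximum of
$u-\theta/(h'-t)-x^2/\eta$ over $[0,h')\times[-r,r]$ is attained neither
on $\{t=0\}$ nor on $\{|x|=r\}$. At an interior maximum point we get
$\theta/(h'-t)^2\le0$, which is false.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:osc}]
Choose $K\ge\max(\lambda-\inf G,0)$ so large that $G(t,x,p)\le\lambda$
implies $|p|\le K$. Then $w_t\le K$ in the viscosity sense. By
Lemma~\ref{lem:line}, $w(t,x)\le w(s,x)+K$ for $s\le t\le s+1$, and
periodicity gives $m-K\le w\le m$.

The function $m$ is upper semi-continuous. If $\psi\in C^1$ touches it
from above at $x_0$, then $\psi$ touches $w$ at some point $(t_0,x_0)$,
so $|\psi'(x_0)|\le K$. Lemma~\ref{lem:line}, applied to
$(t,x)\mapsto m(\pm t)$, gives $m(y)\le m(x)+K|x-y|$ for all $x,y$.
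Since $m$ is finite at one point, it is finite everywhere and
$K$-Lipschitz continuous.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:comp}]
For $\nu,\eta\in(0,1]$, let $M_{\nu,\eta}$ be the supremum over $\R^4$ of
\[\Phi=w(t,x)-z(s,y)-\frac{(t-s)^2}{2\nu}-\frac{(x-y)^2}{2\eta}.\]
In both cases $\sup(w-z)$ is finite, and $M_{\nu,\eta}\ge\sup(w-z)$. By
Lemma~\ref{lem:osc},
\[\Phi\le(w-z)(s,y)+K(1+|x-y|)-\tfrac12(t-s)^2-\tfrac12(x-y)^2.\]
Moreover $\Phi$ is invariant under adding the same integer to $t$ and
$s$, and in case~ii) also to $x$ and $y$. So $M_{\nu,\eta}$ is bounded,
and it is attained at a point $(t,x,s,y)$ of a fixed compact set. With
$q=(x-y)/\eta$ and $\nu\le1/2$, we have at this point
\[\frac{t-s}\nu+G(t,x,q)\le\lambda,\qquad
\frac{t-s}\nu+G(s,y,q)\ge\mu,\qquad
\frac{(t-s)^2}{4\nu}\le M_{2\nu,\eta}-M_{\nu,\eta}.\]

Fix $\nu$ and let $\eta\to0$. The first inequality and coercivity keep
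$q$ bounded, so $x-y\to0$. Passing to the limit along a subsequence, we
obtain the same three inequalities with $x=y$ and with
$M_{2\nu}-M_\nu$ on the right of the last one, where
$M_\nu=\lim_{\eta\downarrow0}M_{\nu,\eta}$ is a monotone limit. Since
$M_\nu$ is bounded and monotone in $\nu$, it follows that
$(t-s)^2/\nu\to0$ as $\nu\to0$. Finally, by \textbf{(A2)} and the first
inequality,
\[\mu-\lambda\le G(s,x,q)-G(t,x,q)\le
\omega\left(|t-s|(1+|\lambda|)+\frac{(t-s)^2}\nu\right),\]
and the right-hand side tends to $0$ with $\nu$.
\end{proof}

\end{document}
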